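\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gap}{Gap}

\begin{document}

\title[Singular surfaces and their $\zeta$-functions]
{The $\zeta$-function detects singular metrics and boundary conditions on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacian of a closed surface with a singular metric $e^{\varphi}g_0$, where $\varphi\in L^1$ and $e^\varphi\in L^p$ for some $p>1$, together with its semibounded self-adjoint extensions. We prove that the $\zeta$-function has only the usual pole, with the usual residue, and takes the usual value at the origin, if and only if the metric is smooth and the extension is the Friedrichs one. The metric need not be continuous or bounded, and nothing is assumed about its singular set. In particular, no singular sphere of this class is isospectral to a smooth surface.
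\end{abstract}

\maketitle

\section{Introduction}

In Quantum Field Theory the one-loop divergences are read off from the poles of a spectral $\zeta$-function, and the conformal anomaly from its value at the origin. For elliptic operators with smooth coefficients both are well understood \cite{Seeley}. On a smooth closed connected surface $\Sigma$, with area $A$ and Euler characteristic $\chi$, the $\zeta$-function of the Laplacian satisfies \cite{MS}
\begin{equation}\label{usual}
 \zeta(s)-\frac{A}{4\pi(s-1)}\ \text{ is entire},\qquad \zeta(0)+1=\frac{\chi}{6}\,.
\end{equation}

Singular operators behave differently. Mooers \cite{Mooers} and Falomir, Muschietti, Pisani and Seeley \cite{FMPS} found that a regular singularity, with a boundary condition that breaks scale invariance, produces poles at unusual and even irrational positions. Logarithmic branch points also occur \cite{KLP}. The resolvent trace of a general elliptic cone operator was expanded by Gil, Krainer and Mendoza \cite{GKM}. Scale invariant singularities may leave the poles in place and change only $\zeta(0)$, as the vertices of a polyhedron do \cite{Cheeger}.

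All these results start from a prescribed model of the singularity. They leave open the converse question: must every singularity show in the $\zeta$-function? Suleymanova \cite{Sul} showed that a simply connected surface with finitely many flat conical points is not isospectral to a smooth surface, and Lu and Rowlett \cite{LR} obtained an analogous result for corners. Smith and Zworski \cite{SZ} and Smith \cite{Smith} proved that a \emph{bounded potential} is smooth if its heat trace has the usual expansion. Osgood, Phillips and Sarnak \cite{OPS} bounded all Sobolev norms of a conformal factor by spectral data, for metrics already known to be smooth.

\bigskip

Here we answer the question for closed surfaces, without a model for the singularities. We allow any metric $e^\varphi g_0$ with $\varphi\in L^1$ and $e^\varphi\in L^p$ for some $p>1$, and semibounded self-adjoint extensions of any deficiency. This class contains conical and Alexandrov surfaces without cusps, and all measurable uniformly elliptic metrics.

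We show that \emph{the properties (\ref{usual}) hold only for the Friedrichs Laplacian of a smooth metric} (Theorem \ref{main}). More precisely, whenever the usual pole is the only singularity on $[0,\infty)$, the value at the origin is at least the usual one. Equality forces the Friedrichs extension and a continuous metric. In that case the first unusual singularity lies at $s=1-\sigma$, where $\sigma$ is the Sobolev exponent of $\varphi$.

We represent the $\zeta$-function as an integral over Brownian loops. Such representations are due to Morpurgo \cite{Morpurgo}; see also \cite{Dubedat,APPS}, and \cite{PPS} for Polyakov's formula with a Lipschitz conformal factor. The singular part of the integral is the defect in Jensen's inequality, so it has a sign. This replaces perturbation theory, which is not available for our metrics, and gives $\varphi\in H^1$. That space is scale invariant and contains unbounded functions, and the main difficulty is to get beyond it. We do so by showing that the \emph{difference} of the defects at two consecutive scales is again positive, up to a small error. A multilinear expansion, in the spirit of \cite{SZ}, then completes the argument.

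\bigskip

Section \ref{s-op} defines the operators, and Section \ref{s-trace} gives the loop representation. Section \ref{s-origin} treats the value at the origin, Section \ref{s-crit} the scale invariant case, and Section \ref{s-neg} the negative axis. The results are assembled in Section \ref{s-main} and commented on in Section \ref{s-comm}. Two technical estimates are proved in the Appendices.

\section{The operator and its self-adjoint extensions}\label{s-op}

Let $\Sigma$ be a closed connected surface, orientable or not. Fix a smooth metric $g_0$, with area element $dA_0$ and Laplacian $\Delta_0\geq0$. We consider $g=\rho\,g_0$, with $\rho=e^\varphi$ and
\begin{equation}\label{class}
 \varphi\in L^1(\Sigma),\qquad \rho\in L^p(\Sigma)\ \text{ for some } p\in(1,2).
\end{equation}
We put $A=\int\rho\,dA_0$ and
\[
 \sigma(g)=\sup\{\sigma:\ \varphi\in H^\sigma(\Sigma)\}.
\]
Thus $g$ is smooth exactly when $\sigma(g)=\infty$.

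The space $H^1(\Sigma)$ embeds compactly in $L^2(\rho\,dA_0)$, and the Dirichlet integral is a closed form on it. It defines the Friedrichs Laplacian $\Delta_g$, with eigenvalues $0=\lambda_0<\lambda_1\leq\dots$, heat trace $Z(t)$, and $\zeta(s)=\sum_{k\geq1}\lambda_k^{-s}$.

By an \emph{extension} we mean a self-adjoint operator $H$ in $L^2(\rho\,dA_0)$, bounded below, whose closed quadratic form extends that of $\Delta_g$. We require discrete spectrum $\mu_0\leq\mu_1\leq\dots$, and convergence of $\zeta_H(s)=\sum_{\mu_k>0}\mu_k^{-s}$ for large $s$. The case $H=\Delta_g$ is included. We say that $H$ has \emph{finite type} if $H^1(\Sigma)$ has finite codimension in its form domain. All self-adjoint boundary conditions at finitely many conical points, and all finite sets of point interactions, are of this type.

Let $n_H$ be the number of eigenvalues $\mu_k\leq0$, let $Z_H(t)=\Tr e^{-tH}$, and set
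\[
 Y_H(s)=\int_0^1t^{s-1}Z_H(t)\,dt .
\]
Then $Y_H(s)-\Gamma(s)\zeta_H(s)-n_H/s$ is holomorphic for $\Re s>-1$. For $H=\Delta_g$ it is entire, and we write $Y$ for $Y_H$.

\begin{lem}\label{ext}
The function $D(t)=Z_H(t)-Z(t)$ is nonnegative. It is bounded on $(0,1]$ if $H$ has finite type. If $H\neq\Delta_g$, then $\int_0^1D(t)\,dt/t=\infty$.
\end{lem}

Indeed, the min-max principle gives $\mu_k\leq\lambda_k$, and $\mu_{k+d}\geq\lambda_k$ if the codimension is $d$. This proves the first two statements.

Now let $H\ne\Delta_g$, and take $c>0$ with $H+c\geq1$. The form domain contains a vector $u$ that has norm one and is orthogonal to $H^1(\Sigma)$, both for the form of $H+c$. Hence
\[
 (H+c)^{-1}\geq(\Delta_g+c)^{-1}+(\,\cdot\,,u)\,u .
\]
Compress this inequality to the first $N$ eigenfunctions of $\Delta_g$ and take determinants. If $u_k$ are the coefficients of $u$, we get
\[
 \prod_{k<N}\frac{\lambda_k+c}{\mu_k+c}\ \geq\ 1+\sum_{k<N}(\lambda_k+c)|u_k|^2 .
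\]
The right hand side diverges as $N\to\infty$, because $u\notin H^1(\Sigma)$. The logarithm of the left hand side increases to $\int_0^\infty e^{-ct}D(t)\,dt/t$, and the part $t>1$ of this integral is finite. \qed

\bigskip

We shall often use \emph{Landau's theorem} \cite{Widder}: if $\mu$ is a positive measure on a bounded interval $(0,t_0]$, and $\int t^s\,d\mu$ has a finite abscissa of convergence, then that abscissa is a singular point of the function so defined.

\section{The trace of the heat-kernel}\label{s-trace}

Let $p_\tau$ be the kernel of $e^{-\tau\Delta_0}$, and $P_x^\tau$ the law of the corresponding Brownian bridge from $x$ to $x$. The loop measure and the $g$-duration of a loop are
\[
 \nu=\int_0^\infty\frac{d\tau}{\tau}\int_\Sigma p_\tau(x,x)\,P_x^\tau\,dA_0(x),\qquad
 T(\gamma)=\int_0^\tau\rho(\gamma_u)\,du .
\]
We use the following known property \cite{LW,Dubedat,APPS}. As a measure on unrooted loops, the restriction of $\nu$ to the loops inside an open set depends only on the metric in that set. A smooth conformal change of that metric changes it only by the corresponding time change of the loops, which preserves $T$.

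\begin{lem}\label{loops}
The image of $\nu$ under $T$ is $Z(t)\,dt/t$.
\end{lem}

This standard fact remains true under (\ref{class}). For $\lambda>0$, the Feynman--Kac formula gives
\[
 \int T^2e^{-\lambda T}d\nu=\Tr\big(\rho^{1/2}(\Delta_0+\lambda\rho)^{-1}\rho^{1/2}\big)^2=\sum_{k\ge0}(\lambda_k+\lambda)^{-2}.
\]
The trace is finite, since the Green function has a logarithmic singularity and $\rho\in L^p$. The last sum equals $\int_0^\infty te^{-\lambda t}Z(t)\,dt$, and a measure is determined by its Laplace transform. \qed

\bigskip

Cover $\Sigma$ by finitely many discs $U_j$, each relatively compact in an isothermal chart. Let $\theta_j$ be a subordinate smooth partition of unity. Regard $U_j$ as a disc in $\T=\mathbb R^2/2\pi\mathbb Z^2$, and let $\rho_j=e^{\varphi_j}$ and $\rho_j^0$ be the densities of $g$ and $g_0$ in the chart. We extend their logarithms to $\T$ with a smooth cutoff equal to one on $U_j$.

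Let $b_u$, $0\leq u\leq1$, be the planar Brownian bridge from $0$ to $0$ generated by $\partial_1^2+\partial_2^2$. We write $\E$ for expectation, $\av{\cdot}$ for the average over $u$, and $\Var f=\av{f^2}-\av f^2$. The Euclidean loops $\gamma_u=x+rb_u$ of duration $\tau=r^2<1$ carry the measure and the weights
\[
 d\nu_j=\frac{dr\,dx\,dP(b)}{2\pi r^3},\qquad
 w_j(\gamma)=\frac{\av{\theta_j\rho^0_j(\gamma)}}{\av{\rho_j^0(\gamma)}},\qquad x\in\T .
\]
For a loop in $U_j$ we have $T=\tau\av{\rho_j(\gamma)}$, and $w_j$ is the average of $\theta_j$ with respect to $g_0$-time. The latter description defines $w_j$ for all loops in $\Sigma$, with $\sum_j w_j=1$.

The defect in Jensen's inequality for a function $\Psi$ is
\[
 \Gap[\Psi]=\av{\Psi(\tau\rho_j(\gamma))}-\Psi\big(\tau\av{\rho_j(\gamma)}\big).
\]
We define
\[
 K(t)=\sum_j\int w_j\Gap[(\,\cdot-t)_+]\,d\nu_j\geq0,\qquad
 I(s)=\int_0^\infty t^{s-2}K(t)\,dt .
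\]
By Taylor's formula,
\begin{equation}\label{peano}
 \sum_j\int w_j\Gap[\Psi]\,d\nu_j=\int_0^\infty\Psi''(t)K(t)\,dt
\end{equation}
whenever $\Psi''\ge0$ or the last integral converges absolutely. Thus $I(s)$ corresponds to $\Psi=t^s/(s(s-1))$. In particular $I(p)<\infty$.

\begin{lem}\label{Kzero}
$K(t)\to0$ as $t\to0$. Hence $I(s)$ converges for $1<\Re s\leq p$, and $(s-1)I(s)\to0$ as $s\to1^+$.
\end{lem}

In fact, $\Gap[(\,\cdot-t)_+]$ is bounded by each of
\[
 \tau\av{|\rho_j-\av{\rho_j}|},\qquad t,\qquad t^{1-p}\tau^p\av{\rho_j^p}.
\]
The function $\varpi(\tau)=\sum_j\int\E\av{|\rho_j-\av{\rho_j}|}\,dx$ is bounded, and tends to zero with $\tau$. Putting $\tau=tv$,
\[
 K(t)\lesssim\int_0^{1/t}\min\{v\,\varpi(tv),\,1,\,v^p\}\,\frac{dv}{v^2},
\]
which tends to zero by dominated convergence. \qed

\begin{lem}\label{master}
For $1<\Re s<p$,
\begin{equation}\label{eq-master}
 Y(s)=S(s)+s(1-s)I(s)+R(s),
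\end{equation}
where $S$ and $R$ have the following properties.
\begin{itemize}
\item[(i)] $S(s)-A/(4\pi(s-1))$ and $R(s)$ are holomorphic for $0<\Re s<p$. As $s\to0^+$, $S(s)=\chi/(6s)+O(1)$ and $R(s)=O(1)$.
\item[(ii)] Suppose that $1/\rho\in L^q$ for all $q<\infty$. Then $R$ is holomorphic for $\Re s<p$, and $S$ is meromorphic there, with at most simple poles at $1,0,-1,\dots$
\end{itemize}
\end{lem}

To see this, write $Y(s)=\sum_j\int_{T\leq1}w_jT^s\,d\nu$, by Lemma \ref{loops}. The measures $w_j\nu$ and $w_j\nu_j$ agree on loops in $U_j$ of Euclidean duration less than one. Every other loop that contributes to either measure belongs to one of three families:
\begin{itemize}
\item loops with $\tau\leq1$ and diameter bounded below, for which the density of $\tau$ is $O(e^{-c/\tau})$;
\item Euclidean loops in $U_j$ with $\tau\geq1$, which have finite mass;
\item loops of $\nu$ with $\tau\geq1$. Among these, the set $T\leq1$ has mass at most $e\int_1^\infty\Tr e^{-\tau(\Delta_0+\rho)}d\tau/\tau<\infty$.
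\end{itemize}
So their contributions to $\int_{T\leq1}T^s$ are bounded and holomorphic for $\Re s>0$. Under the hypothesis of (ii) they are entire, by $T^{-q}\leq\tau^{-q}\av{\rho^{-q}}$ and the Schwarz inequality. Moreover, $\int_{T>1}w_jT^sd\nu_j$ is holomorphic for $\Re s<p$, since $\int T^pd\nu_j<\infty$. Therefore $Y=\sum_j\int w_jT^sd\nu_j+R$, with $R$ as stated.

This gives (\ref{eq-master}) with $S=\sum_j\int w_j\av{(\tau\rho_j)^s}d\nu_j$. By invariance under a change of root,
\[
 S(s)=\frac1{4\pi}\sum_j\int_0^1\tau^{s-2}\int_{\T}\rho_j(x)^s\,W_j(x,\tau)\,dx\,d\tau ,
\]
where $W_j(x,\tau)=\E\,w_j(x+\sqrt\tau\,b)$. Since $b$ and $-b$ have the same law, $W_j$ has a uniform Taylor expansion in integer powers of $\tau$, beginning with $\theta_j(x)$. This yields the continuation of $S$, and its residue at $s=1$.

By (\ref{class}), $\|\rho_j^s-1\|_{L^1}=O(s)$ as $s\to0^+$. Hence $S(s)=c_0/s+O(1)$, with $c_0$ independent of $\varphi$. For $\varphi=0$ the defect is $O(\tau^{s+1}\|b\|_\infty^2)$, so $I(s)=O(1/s)$. Then (\ref{usual}) gives $c_0=\chi/6$. \qed

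\bigskip

Lemmas \ref{ext}, \ref{Kzero} and \ref{master} show that
\begin{equation}\label{weyl}
 \lim_{s\to1^+}(s-1)\,\zeta_H(s)=\frac{A}{4\pi}\qquad\text{if $H$ has finite type.}
\end{equation}

\section{The $\zeta$-function at the origin}\label{s-origin}

Consider the hypothesis
\begin{equation}\label{U}
 \zeta_H(s)-\frac{A}{4\pi(s-1)}\ \text{ continues holomorphically near }[0,\infty),
\end{equation}
and write $c_H=\zeta_H(0)+n_H$.

\begin{lem}\label{origin}
Under (\ref{U}), $I(s)$ converges for $0<s<p$, and $c_H\geq\chi/6$. If $c_H=\chi/6$, then $H=\Delta_g$ and $I(s)=O(1/s)$ as $s\to0^+$.
\end{lem}

By Landau's theorem, $\zeta_H$ converges for $\Re s>1$. Put $\mathcal D(s)=\int_0^1t^{s-1}D(t)\,dt$ and $\Phi=Y_H-S-R$. For $1<\Re s<p$,
\begin{equation}\label{Phi}
 \Phi(s)=s(1-s)I(s)+\mathcal D(s).
\end{equation}
By (\ref{U}) and Lemma \ref{master}, $\Phi$ is holomorphic near the interval $(0,p)$, including $s=1$, and
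\begin{equation}\label{Phi0}
 \Phi(s)=\frac{c_H-\chi/6}{s}+O(1),\qquad s\to0^+ .
\end{equation}

Lemma \ref{Kzero} and (\ref{Phi}) imply $\mathcal D(1)<\infty$. Hence the nonnegative function $K_D(t)=\int_0^1\min(t,t')D(t')\,dt'/t'$ tends to zero with $t$. For $1<\Re s<p$, a direct integration gives
\[
 \int_0^1t^{s-2}(K+K_D)\,dt=\frac{\Phi(s)}{s(1-s)}+\frac{\mathcal D(1)}{s-1}-\int_1^\infty t^{s-2}K\,dt .
\]
The right hand side is holomorphic near $(0,p)$, except possibly for a simple pole at $s=1$. The residue there vanishes, since $K+K_D\to0$. By Landau's theorem the left hand side converges for all $s>0$.

So $I(s)$ and $\mathcal D(s)$ converge for $0<s<p$, and (\ref{Phi}) holds there. For $0<s<1$ both of its terms are nonnegative, so (\ref{Phi0}) gives $c_H\geq\chi/6$. In the case of equality both terms remain bounded as $s\to0^+$. Lemma \ref{ext} then gives $H=\Delta_g$. \qed

\begin{lem}\label{H1}
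If $I(s)=O(1/s)$ as $s\to0^+$, then $\varphi\in H^1(\Sigma)$.
\end{lem}

We adapt an argument of Bourgain, Brezis and Mironescu \cite{BBM}. Fix $j$ and omit it from the notation. With $\psi=\log\av{\rho(\gamma)}$,
\[
 \Gap\Big[\frac{t^s}{s(s-1)}\Big]=\tau^s\Big\langle\int_\psi^{\varphi(\gamma)}\big(e^{\varphi(\gamma)-v}-1\big)e^{sv}\,dv\Big\rangle .
\]
Let a superscript $M$ denote truncation to $[-M,M]$. The function $N(a)=|a|-1+e^{-|a|}$ is even and convex, and $N(a)\sim a^2/2$ at the origin. For $s\leq1/M$, the inner integral is at least $e^{-1}N(\varphi^M(\gamma)-\psi^M)$, as one sees by keeping only $|v|\leq M$. By convexity the defect is at least
\[
 e^{-1}\tau^s\int_0^1\!\!\int_0^1N\Big(\frac{\varphi^M(\gamma_u)-\varphi^M(\gamma_{u'})}2\Big)du\,du' .
\]

Let $V$ be relatively compact in $\{\theta>0\}$. The weight $w$ is bounded below when $x$ is near $V$, $r$ is small and $\|b\|_\infty\leq1$. Keep only these loops. By convexity again, we may replace $\varphi^M$ by a sufficiently fine mollification $f$, and integrate over $V$ only.

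The law of $b$ on $\{\|b\|_\infty\leq1\}$ is rotation invariant. So the resulting integral over $x$ and $b$ is at least $\tau^s r^2\big(c\int_V|\nabla f|^2-o(1)\big)$ as $r\to0$, where $c>0$ depends neither on $M$ nor on the mollifier. Since $2s\int_0^{r_1}r^{2s-1}dr\to1$ for every $r_1>0$,
\[
 \liminf_{s\to0^+}sI(s)\geq c'\int_V|\nabla f|^2 .
\]
Removing the mollifier and the truncation gives $\varphi\in H^1(V)$. Such sets $V$ cover $\Sigma$. \qed

\section{The scale invariant case}\label{s-crit}

In this Section we assume (\ref{U}) and $c_H=\chi/6$. Then $H=\Delta_g$ and $\varphi\in H^1$. By Trudinger's inequality, $\rho^{\pm1}\in L^q$ for all $q<\infty$. Lemma \ref{master}(ii) and (\ref{Phi0}) show that $\Phi$ is holomorphic at the origin. Therefore \emph{$I(s)$ has at most a simple pole at $s=0$}. We will deduce that $\sigma(g)>1$.

Let $\beta(y)=1/\cosh(y/4)$. We localize $K$ at the scale $t=e^y$, and compare two consecutive scales:
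\[
 F(y)=\int_0^\infty\beta(\log t-y)\,K(t)\,\frac{dt}{t^2},\qquad G(y)=F(y-\log4)-F(y).
\]
For $0<\Re s<1/4$,
\[
 \int_{\mathbb R}e^{sy}G(y)\,dy=(4^s-1)\,I(s)\int_{\mathbb R}e^{-sv}\beta(v)\,dv ,
\]
and the factor $4^s-1$ cancels the pole. Also $F(y)\leq2e^{-y/4}I(1/4)$. Hence
\begin{equation}\label{Ghol}
 \int_{-\infty}^0e^{sy}G(y)\,dy\quad\text{continues holomorphically near } s=0 .
\end{equation}

To bound $G$ from below we need some local quantities. We again omit $j$. Let $\kappa=\kappa_1*\kappa_1$, where $\kappa_1$ is a radial mollifier supported in $|z|\leq1/2$. Given $x$ and $r$, put $f(z)=\varphi(x+rz)$ and
\begin{gather*}
 m=(f*\kappa)(0),\qquad \mathbf a=\nabla(f*\kappa)(0),\qquad a=|\mathbf a|,\\
 f_1=f-m,\qquad f_2=f_1-\mathbf a\cdot z,\qquad
 \mathcal E=\int|\nabla f|^2e^{-|z|}dz,\\
 \omega_0(x,r)=\int_{|h|\leq1}|f(h)-2f(0)+f(-h)|^2dh,\\
 \omega(x,r)=\int\omega_0(x+rz,r)\,e^{-|z|}dz .
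\end{gather*}
We take $r\leq r_0$, and set $\epsilon=\sup_{x,j}\|\nabla\varphi_j\|_{L^2(B(x,10r_0))}$. Note that $\epsilon\to0$ as $r_0\to0$.

Appendix \ref{a-local} proves the following estimates for small $\epsilon$, with constants independent of $r_0$:
\begin{gather}
 a^2+\omega\lesssim\mathcal E\lesssim\epsilon^2,\qquad \int(\mathcal E+\omega_0)\,dx\lesssim r^2,\label{A1}\\
 |m(x+rz,r)-m(x,r)|\lesssim\epsilon(1+|z|),\quad |m(x,2r)-m(x,r)|\lesssim\epsilon,\label{A2}\\
 \E f_2(z)^2\lesssim\omega,\qquad \E\,f_1(z)^4e^{C_0|f_1(z)|}\lesssim a^4+\omega\,\mathcal E,\label{A3}\\
 a(x,r)\leq\tfrac12\,a(x,2r)+C\sqrt{\omega(x,r)}\,.\label{A4}
\end{gather}
In (\ref{A3}), $C_0$ is any fixed constant, and $z$ is a random point whose density is bounded by a fixed multiple of a fixed Gaussian.

Finally, put $\ell=2\log r-y$ and $L=\ell+m$. For a function $X(x,r)$ define
\[
 [X]=\sum_j\int_0^{r_0}\!\!\int_{\T}\theta_j\,\beta(L)\,X\,\frac{dx\,dr}{r^3},\qquad \Omega(y)=[\omega_0].
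\]
Since $\varphi\in H^1$, Plancherel's theorem shows that $\Omega(y)$ is finite.

\begin{lem}\label{key}
If $r_0$ is small enough, there are $c,C>0$ such that
\[
 G(y)\geq c\,\Omega(y)-Ce^{y/4},\qquad y\leq0 .
\]
\end{lem}

We call a term \emph{negligible} if it is $O(e^{y/4})$, with a constant that may depend on $r_0$. By (\ref{A2}),
\begin{equation}\label{mlog}
 |m|\leq\tfrac12|\log r|+C(r_0),
\end{equation}
so $\beta(L)\leq C(r_0)\,e^{y/4}r^{-3/4}$. Thus $\iint\beta(L)X\,dx\,dr/r^3$ is negligible whenever $\int|X|\,dx=O(r^3)$. In particular this holds for $X=r\mathcal E$ and $X=r\omega_0$.

We have $\beta(L+v)\leq e^{|v|/4}\beta(L)$, and $\theta$ is Lipschitz. Translating $x$ and using (\ref{A2}), we get, up to negligible terms,
\begin{equation}\label{transl}
 [\omega]\lesssim\Omega\lesssim\Big[\int_{|z|\leq1}\omega_0(x+rz,r)\,dz\Big].
\end{equation}

\smallskip\noindent\emph{Step 1: the defect is nearly a variance.}
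By (\ref{peano}), $F(y)$ is the integral of $w\Gap[\Psi]$, where $\Psi(t)=\psi(\log t-y)$ and $\psi''-\psi'=\beta$. Loops with $r\geq r_0/2$ are negligible, because $\Psi''\leq2e^{y/4}t^{-9/4}$ and $\rho^{-1/4}\in L^1$.

By translation invariance we may take $\gamma_u=x+rz_u$, where $z_u=b_u+z^*$ and $z^*$ is an independent standard Gaussian vector. Then (\ref{A3}) applies to $z_u$, uniformly in $u$. Writing $f_1$ for $f_1(z_u)$,
\[
 \Gap[\Psi]=\av{\psi(L+f_1)}-\psi\big(L+\log\av{e^{f_1}}\big).
\]
This is unchanged if a combination of $1$ and $e^v$ is added to $\psi(v)$. So we may assume $\psi(L)=\psi'(L)=0$, and then $|\psi^{(i)}(L+v)|\lesssim\beta(L)e^{2|v|}$ for $i\leq4$.

Replace $f_1$ by $\vartheta f_1$ and apply Taylor's formula on $0\leq\vartheta\leq1$. The $i$-th derivative in $\vartheta$ is bounded by $\beta(L)$ times a sum of products of averages $\av{|f_1|^le^{C|f_1|}}$, whose exponents $l$ add up to $i$. For increasing functions of $|f_1|$, a product of averages is at most the average of the product. We obtain $\Gap[\Psi]\lesssim\beta(L)\av{f_1^2e^{C|f_1|}}$ and
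\begin{equation}\label{taylor}
 \Gap[\Psi]=\tfrac12\beta(L)\Var f_1+P(f_1)+O\big(\beta(L)\av{f_1^4e^{C|f_1|}}\big).
\end{equation}
Here $P(f_1)$ is a combination of $\av{f_1^3}$, $\av{f_1}\av{f_1^2}$ and $\av{f_1}^3$, with coefficients $O(\beta(L))$ that depend only on $L$.

Choose $U$ with $U'=\sqrt{\beta/2}$, and put $\phi_\ell=U(\ell+\varphi)$. Then $\Var\phi_\ell(\gamma)=\Var U(L+f_1)$ has the same expansion (\ref{taylor}), with a different $P$.

The process $z_u$ is symmetric, so $\E P(\mathbf a\cdot z)=0$ in both cases. Since $f_1=\mathbf a\cdot z+f_2$, the Schwarz inequality and (\ref{A3}) give
\[
 |\E P(f_1)|\lesssim\beta(L)\sqrt\omega\,(a^4+\epsilon^2\omega)^{1/2}.
\]
Therefore
\[
 \E\Gap[\Psi]=\E\Var\phi_\ell(\gamma)+O(\beta(L)\,\mathcal R),\qquad \mathcal R=a^2\sqrt\omega+a^4+\epsilon\,\omega .
\]
Also $|w(\gamma)-\theta(x)|\lesssim r\|z\|_\infty$. By (\ref{A3}) and (\ref{A1}), replacing $w$ by $\theta(x)$ costs $O(r\beta(L)\mathcal E)$ in expectation, which is negligible.

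\smallskip\noindent\emph{Step 2: comparison of two scales.}
For a random vector $h$, let
\[
 Q(h)=\int\theta(x)\,\E|\phi_\ell(x+rh)-\phi_\ell(x)|^2dx .
\]
Suppose that $z$ and $z'$ are random points as in (\ref{A3}). Replacing $\theta(x)$ by $\theta(x+rz')$ in
\[
 \int\theta(x)\,\E|\phi_\ell(x+rz)-\phi_\ell(x+rz')|^2dx
\]
again costs $O(r\beta(L)\mathcal E)$ in the integrand. So this integral may be replaced by $Q(z-z')$.

From now on $h=b_u-b_{u'}$, with $u,u'$ independent and uniform in $[0,1]$. Step 1 gives, up to negligible terms,
\[
 F(y)=\frac1{4\pi}\sum_j\int_0^{r_0}Q(h)\,\frac{dr}{r^3}+O([\mathcal R]).
\]
Apply Step 1 also to $F(y-\log4)$, using loops of size $r/2$. This leaves $\ell$ unchanged. Shifting $y$ by $\log 4$ changes $[\mathcal R]$ by at most a bounded factor. Hence, up to negligible terms,
\[
 G(y)=\frac1{4\pi}\sum_j\int_0^{r_0}\big(4Q(h/2)-Q(h)\big)\frac{dr}{r^3}+O([\mathcal R]).
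\]

Let $\phi_0$ and $\phi_\pm$ be the values of $\phi_\ell$ at $x+rz^*$ and $x+r(z^*\pm h/2)$. The parallelogram identity reads
\[
 2|\phi_+-\phi_0|^2+2|\phi_0-\phi_-|^2-|\phi_+-\phi_-|^2=|\phi_+-2\phi_0+\phi_-|^2 .
\]
So we may replace $4Q(h/2)-Q(h)$ by $\int\theta\,\E|\phi_+-2\phi_0+\phi_-|^2dx$.

Expand $U$ at $L$. The second difference of $\phi_\ell$ equals $\sqrt{\beta(L)/2}$ times that of $f$, plus terms $O(\sqrt{\beta(L)}\,f_1^2e^{|f_1|})$ at the three points. The joint density of $(z^*,h/2)$ is bounded below on the product of the unit balls. Using (\ref{A3}) and (\ref{transl}), we conclude that
\begin{equation}\label{almost}
 G(y)\geq c\,\Omega(y)-C[\mathcal R]-C(r_0)\,e^{y/4},
\end{equation}
with $c$ and $C$ independent of $r_0$.

\smallskip\noindent\emph{Step 3: absorption of the error.}
Iterate (\ref{A4}), and apply H\"older's inequality and the bound $\omega\lesssim\epsilon^2$. This gives
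\[
 a(x,r)^4\lesssim\epsilon^2\sum_{i\geq0,\ 2^ir\leq r_0}2^{-3i}\,\omega(x,2^ir)+(r/r_0)^4 .
\]
The last term is negligible. In the $i$-th term, change variables to $r'=2^ir$. The measure $dr/r^3$ produces a factor $4^i$. By (\ref{A2}), the weight $\beta(L)$ produces a factor at most $2^{i/2}e^{C\epsilon i}\leq2^{3i/4}$. The resulting series converges, so $[a^4]\lesssim\epsilon^2[\omega]$ up to negligible terms.

Since $a^2\sqrt\omega\leq\epsilon\omega+a^4/\epsilon$, it follows from (\ref{transl}) that $[\mathcal R]\lesssim\epsilon\,\Omega$, up to negligible terms. For small $r_0$ this is absorbed in (\ref{almost}). \qed

\begin{lem}\label{super}
If (\ref{U}) holds and $c_H=\chi/6$, then $\sigma(g)>1$.
\end{lem}

Indeed, $G(y)+Ce^{y/4}\geq c\,\Omega(y)\geq0$ for $y\leq0$. By (\ref{Ghol}) and Landau's theorem, $\int_{-\infty}^0e^{-\delta y}\,\Omega(y)\,dy<\infty$ for some $\delta\in(0,1)$. For small $r$, (\ref{mlog}) gives $2\log r+m\leq\log r$, and so
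\[
 \int_{-\infty}^0e^{-\delta y}\beta(2\log r+m-y)\,dy\gtrsim r^{-\delta}.
\]
Thus $\iint\theta_j\,\omega_0\,r^{-3-\delta}\,dx\,dr<\infty$. By the description of Sobolev spaces through second differences, $\varphi_j\in H^{1+\delta/2}_{\rm loc}$ on $\{\theta_j>0\}$. These sets cover $\Sigma$. \qed

\section{The singularities on the negative axis}\label{s-neg}

\begin{lem}\label{negative}
Let $\sigma(g)>1$. Then $\zeta(s)-A/(4\pi(s-1))$ is holomorphic for $\Re s>1-\sigma(g)$, and $\zeta(0)+1=\chi/6$. If $\sigma(g)<\infty$, then $s_*=1-\sigma(g)$ is a singular point of $\zeta$.
\end{lem}

Fix $1<\sigma<\sigma(g)$ and $0<\alpha<\min(1,\sigma-1)$. Then $\rho_j$ is positive and belongs to $C^\alpha$, and $s\mapsto\rho_j^s$ is entire with values in $H^\sigma(\T)$. The defect is quadratic in the increments of $\rho_j\in H^1$, so $I(s)$ converges for $\Re s>0$.

We call a function \emph{tame} if it is meromorphic in the strip
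\[
 1-\sigma-\alpha/2<\Re s<1/2 ,
\]
with at most simple poles at $0,-1,-2,\dots$ By Lemma \ref{master}, $S$ and $R$ are tame.

Omit $j$, and put $\delta_u=\rho(x+rb_u)-\rho(x)$. Taylor's formula at $\rho(x)$ gives
\[
 \tau^{-s}\Gap\Big[\frac{t^s}{s(s-1)}\Big]=\sum_{2\leq k<N}c_k(s)\,\rho(x)^{s-k}\big(\av{\delta^k}-\av\delta^k\big)+O\big((r\|b\|_\infty)^{N\alpha}\big),
\]
where the $c_k$ are polynomials and $c_2=1/2$. Expand also $w(x+rb)$ in powers of $r$. The coefficient of $r^d$ is a finite sum of terms $c(x)\pi(b)$. Here $c$ is smooth, $\pi$ is homogeneous of degree $d$, and $|\pi(b)|\leq\|b\|_\infty^d$. The coefficient of $r^0$ is $\theta(x)$.

If both expansions are carried far enough, their remainders contribute holomorphic functions to $I(s)$ in the strip. In Fourier series, each of the other terms has the form
\begin{equation}\label{multi}
 \mathcal T(s)=\int_0^1r^{2s-3+d}\!\!\sum_{\xi_0+\dots+\xi_k=0}\!\!\widehat{V_s}(\xi_0)\,\hat\rho(\xi_1)\cdots\hat\rho(\xi_k)\,n(r\xi_1,\dots,r\xi_k)\,dr ,
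\end{equation}
where $V_s$ is entire with values in $H^\sigma$, and
\[
 n(\eta)=\E\,\pi(b)\Big(\Big\langle\prod_i(e^{i\eta_i\cdot b}-1)\Big\rangle-\prod_i\av{e^{i\eta_i\cdot b}-1}\Big).
\]
The function $n$ is smooth, and all its derivatives are bounded. It vanishes when some $\eta_i=0$, and $n(-\eta)=(-1)^dn(\eta)$.

By Lemma \ref{mellin}, all these terms are tame except the one with $k=2$ and $d=0$. For that term $V_s$ is a positive constant times $\theta\rho^{s-2}$, and
\[
 n(\eta,-\eta)=1-\int_0^1e^{-|\eta|^2u(1-u)}du .
\]
Summing over $j$, the same Lemma gives
\begin{equation}\label{MB}
 I(s)=M(s)B(s)+\text{tame},\qquad M(s)=-\frac{\Gamma(s-1)\,\Gamma(2-s)^2}{2\,\Gamma(4-2s)} .
\end{equation}
The function $B$ does not depend on $\sigma$, and is holomorphic for $\Re s>1-\sigma(g)$. In $\Re s<1$, the function $M$ has no zeros, and its poles are simple and lie exactly at $0,-1,-2,\dots$

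By (\ref{eq-master}), $Y$ therefore has at most simple poles at $1,0,-1,\dots$ in $\Re s>1-\sigma(g)$. Its residue at the origin is $\chi/6$, because of the factor $s$ in front of $I$. Dividing by $\Gamma(s)$ proves the first assertion.

Now suppose that $\sigma(g)<\infty$ and that $\zeta$ continues holomorphically near $s_*$. Choose $\sigma$ and $\alpha$ with $\sigma+\alpha/2>\sigma(g)$, so that $s_*$ lies in the strip. Near $s_*$, the product $MB$ has at most a simple pole if $s_*$ is an integer, and is holomorphic otherwise. In both cases $B$ is holomorphic near $s_*$.

Take a smooth radial $q\geq0$ that vanishes for $|\eta|\leq1$ and equals one for $|\eta|\geq2$. Let $q_r$ be the Fourier multiplier $q(r\xi)$, and put
\[
 P(s)=\sum_j\int_0^1r^{2s-3}\int_{\T}\theta_j\,\rho_j^{s-2}\,|q_r\rho_j|^2\,dx\,dr .
\]
This is a sum of terms (\ref{multi}) with $n=q(\eta_1)q(\eta_2)$ and, up to a constant, the same $V_s$ as before. By Lemma \ref{mellin}, $P$ is a holomorphic multiple of $B$ plus a function holomorphic in the strip. So $P$ is holomorphic near $[s_*,1/2)$.

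On the other hand, $P(s)=\int t^s\,d\mu$ for a positive measure in the variable $t=r^2\rho_j(x)$. By Landau's theorem, $P$ converges at some real $s<s_*$ in the strip.

Let $\psi\in C_0^\infty(\{\theta_j>0\})$. Since $s<0$,
\[
 \int_0^1r^{2s-3}|q(r\xi)-q(r\xi')|^2dr\lesssim|\xi-\xi'|^2(|\xi|+|\xi'|)^{-2s}.
\]
Hence $\int_0^1r^{2s-3}\|[q_r,\psi]\rho_j\|_{L^2}^2dr\lesssim\|\rho_j\|_{H^{-s}}^2$, which is finite because $-s<\sigma$. It follows that $\int_0^1r^{2s-3}\|q_r(\psi\rho_j)\|_{L^2}^2dr<\infty$, that is, $\psi\rho_j\in H^{1-s}$. Thus $\varphi\in H^{1-s}(\Sigma)$ with $1-s>\sigma(g)$, a contradiction. \qed

\section{The $\zeta$-function and the spectrum}\label{s-main}

\begin{thm}\label{main}
Let $g$ satisfy (\ref{class}), and let $H$ be an extension. Put
\[
 \zeta^{\rm reg}_H(s)=\zeta_H(s)-\frac{A}{4\pi(s-1)} .
\]
\begin{itemize}
\item[(a)] If $\zeta_H^{\rm reg}$ continues holomorphically near $[0,\infty)$, then
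\[
 \zeta_H(0)+n_H\geq\frac{\chi(\Sigma)}6 ,
\]
with equality if and only if $H=\Delta_g$ and $\sigma(g)>1$.
\item[(b)] In the case of equality, $\zeta_H^{\rm reg}$ is holomorphic for $\Re s>1-\sigma(g)$. If $\sigma(g)$ is finite, $s=1-\sigma(g)$ is a singular point.
\item[(c)] The metric $g$ is smooth and $H=\Delta_g$ if and only if $\zeta_H^{\rm reg}$ is entire and $\zeta_H(0)+n_H=\chi(\Sigma)/6$.
\end{itemize}
\end{thm}

Part (a) combines Lemmas \ref{origin}, \ref{H1}, \ref{super} and \ref{negative}. Part (b) is Lemma \ref{negative}. Part (c) follows from (a), (b) and (\ref{usual}). \qed

\begin{cor}\label{iso}
Let $g$ satisfy (\ref{class}), and let $H$ be $\Delta_g$ or any extension of finite type. Suppose that $H$ is isospectral to the Laplacian of a smooth closed connected surface $\Sigma'$ with $\chi(\Sigma')\leq\chi(\Sigma)$. Then $g$ is smooth, $H=\Delta_g$ and $\chi(\Sigma')=\chi(\Sigma)$. If $\Sigma$ is the sphere, no condition on $\chi(\Sigma')$ is needed. The same holds for extensions of infinite type, provided the two areas are equal.
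\end{cor}

In fact, for finite type the two areas agree by (\ref{weyl}). Then (\ref{usual}), applied to $\Sigma'$, shows that $\zeta_H^{\rm reg}$ is entire and that $c_H=\chi(\Sigma')/6\leq\chi(\Sigma)/6$. Now apply parts (a) and (c). \qed

\bigskip

So the isospectral set of a smooth metric on $\Sigma$ does not grow when singular metrics on $\Sigma$, and boundary conditions of finite type, are admitted. In particular, the compactness theorem of \cite{OPS} holds in this larger class.

\section{Comments on the hypotheses}\label{s-comm}

Condition (\ref{class}) holds for surfaces of bounded integral curvature without cusps \cite{Troyanov}. It also holds, in isothermal coordinates, for every measurable metric comparable to a smooth one. This follows from the measurable Riemann mapping theorem and the integrability properties of quasiconformal Jacobians \cite{AIM}. For such a metric, smoothness in Theorem \ref{main} refers to those coordinates.

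Both conditions in Theorem \ref{main}(c) are needed. For a polyhedral surface with angles $2\pi c_i$, the function $\zeta^{\rm reg}$ is entire and \cite{Cheeger}
\[
 \zeta(0)+1=\frac\chi6+\frac1{12}\sum_i\Big(c_i+\frac1{c_i}-2\Big).
\]
Part (a) extends the positivity of the last sum to arbitrary singularities and extensions.

On the other hand, let $\varphi$ be smooth except at one point, near which it equals $|z|^a$, with $a>0$ not an even integer. Then $\sigma(g)=1+a$. So $\zeta(0)$ has its usual value, and the first unusual singularity lies at $s=-a$, which may be irrational as in \cite{FMPS}.

We do not know whether the condition on $\chi(\Sigma')$ can be removed from Corollary \ref{iso}. The polyhedral formula shows that the poles and $\zeta(0)$ alone cannot decide this. Our proof uses dimension two in an essential way, both through the conformal invariance of $\nu$ and in Section \ref{s-crit}.

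\appendix

\section{The local estimates}\label{a-local}

We prove (\ref{A1})--(\ref{A4}). The Dirichlet integral is scale invariant, so $\|\nabla f\|_{L^2}\leq\epsilon$ on every disc of radius $10$. The estimates (\ref{A1}) and (\ref{A2}) follow from this, from Poincar\'e's inequality along chains of discs, and from writing differences of $f$ as integrals of $\nabla f$.

Let $\delta_h^2f(z)=f(z+h)-2f(z)+f(z-h)$. The kernels $\kappa$ and $\nabla^2\kappa_1$ are even, with integrals one and zero respectively. Therefore
\[
 f*\kappa-f=\tfrac12\int\delta_h^2f\,\kappa(h)\,dh,\qquad
 f*\nabla^2\kappa_1=\tfrac12\int\delta_h^2f\,\nabla^2\kappa_1(h)\,dh .
\]
Both expressions are $O(\omega_0(x+rz,r)^{1/2})$ at the point $z$. Convolving the second with $\kappa_1$ gives $|\nabla^2(f*\kappa)(z)|^2\lesssim e^{|z|}\omega$.

Let $Q_n$ be the unit square centred at $n\in\mathbb Z^2$. Taylor's formula for $f*\kappa$ at the origin now gives
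\begin{equation}\label{squares}
 \|f_2\|_{L^2(Q_n)}^2\lesssim e^{2|n|}\omega .
\end{equation}
This proves the first part of (\ref{A3}). It also proves (\ref{A4}), since $\mathbf a(x,r)-\frac12\mathbf a(x,2r)$ is the integral of $f$ against a fixed smooth kernel, supported in $|z|\leq2$, that annihilates affine functions.

Put $N_n=\|f_2\|_{H^1(Q_n)}$. By (\ref{squares}) and Poincar\'e's inequality,
\[
 N_n^2\lesssim\min\{e^{2|n|}\mathcal E,\ \epsilon^2(1+|n|)^2\}.
\]
The two-dimensional Gagliardo--Nirenberg inequality \cite{Ozawa}, transferred to the square by an extension operator, states that
\[
 \|v\|_{L^q}^q\leq(C\sqrt q)^q\,\|v\|_{L^2}^2\,\|v\|_{H^1}^{q-2},\qquad q\geq2 .
\]
Summing the exponential series, we get
\[
 \int_{Q_n}f_2^4e^{2C_0|f_2|}dz\lesssim\|f_2\|_{L^2(Q_n)}^2N_n^2\,e^{CN_n^2}
 \lesssim\omega\,\mathcal E\,e^{4|n|+C\epsilon^2(1+|n|)^2}.
\]
For small $\epsilon$ this is summable against the given Gaussian. Finally,
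\[
 f_1^4e^{C_0|f_1|}\lesssim f_2^4e^{2C_0|f_2|}+a^4|z|^4e^{2C_0a|z|},
\]
and $a\lesssim\epsilon$. The second part of (\ref{A3}) follows.

\section{The multilinear Mellin transforms}\label{a-mellin}

We keep the notation of Section \ref{s-neg}.

\begin{lem}\label{mellin}
Let $\mathcal T$ be given by (\ref{multi}), with $k\geq2$. Suppose that $n$ is smooth, that it and all its derivatives are bounded, that it vanishes when some $\eta_i=0$, and that $n(-\eta)=(-1)^dn(\eta)$.
\begin{itemize}
\item[(i)] If $d\geq1$ or $k\geq3$, then $\mathcal T$ is tame.
\item[(ii)] If $d=0$, $k=2$ and $n(\eta,-\eta)=v(|\eta|)$, then $\mathcal T-M_vB$ is tame. Here $M_v$ is the continuation of $\int_0^\infty r^{2s-3}v(r)\,dr$ from $0<\Re s<1$, and
\[
 B(s)=\sum\widehat{V_s}(\xi_0)\,\hat\rho(\xi_1)\,\hat\rho(\xi_2)\,|\xi_1|^{2-2s},
\]
the sum being over $\xi_0+\xi_1+\xi_2=0$ with $\xi_1\neq0$ and $|\xi_0|\leq\min(|\xi_1|,|\xi_2|)$. The series $B$ is holomorphic for $\Re s>1-\sigma$.
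\end{itemize}
If $n$ vanishes near the origin, the tame functions have no poles.
\end{lem}

Let $\Lambda=1+\max_{0\le i\le k}|\xi_i|$, and let $\xi_*$ be a third largest frequency. Since the frequencies add up to zero, the two largest are comparable. Apply the Schwarz inequality to those two, and the bound $\sum(1+|\xi|)^\alpha|\hat f(\xi)|\lesssim\|f\|_{H^\sigma}$ to the others. This gives
\begin{equation}\label{summable}
 \sum_{\xi_0+\dots+\xi_k=0}\Lambda^{2\sigma}(1+|\xi_*|)^\alpha\,\big|\widehat{V_s}(\xi_0)\hat\rho(\xi_1)\cdots\hat\rho(\xi_k)\big|<\infty ,
\end{equation}
locally uniformly in $s$. It implies the statement about $B$. Since $|n(r\xi)|\lesssim r^2\Lambda^2$, it also allows us to integrate (\ref{multi}) term by term for $\Re s>0$.

Let $\tilde n$ be smooth and bounded, with bounded derivatives and parity $(-1)^{d'}$, where $d'\geq1$. Consider
\[
 J(s,\xi)=\int_0^1r^{2s-3+d'}\,\tilde n(r\xi)\,dr .
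\]
Split the integral at $r=1/\Lambda$, and use Taylor's formula on the first part. By parity, only even powers $r^2,r^4,\dots$ occur in $r^{d'}\tilde n(r\xi)$. So $J$ is meromorphic, with at most simple poles at $0,-1,\dots$, and has none if $\tilde n$ vanishes near the origin. For $\Re s<1/2$, both parts are $O(\Lambda^{1-2\Re s})$, locally uniformly away from the poles.

In the strip,
\[
 \Lambda^{1-2\Re s}(1+|\xi_*|)\lesssim\Lambda^{2\sigma}(1+|\xi_*|)^\alpha .
\]
By (\ref{summable}), any part of the sum (\ref{multi}) is therefore tame if its $r$-integrals are of the form $J$, or of the form $\xi_l\cdot J$ with $|\xi_l|\leq|\xi_*|$.

If $d\geq1$, the first alternative applies. Suppose that $d=0$. For each $l\geq1$, the vanishing of $n$ at $\eta_l=0$ gives $n=\eta_l\cdot\tilde n$, with $\tilde n$ odd and as above. If $k\geq3$, the smallest of $\xi_1,\dots,\xi_k$ satisfies $|\xi_l|\leq|\xi_*|$. This proves (i).

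For $k=2$, the same argument handles the region $|\xi_0|>\min(|\xi_1|,|\xi_2|)$. In the complementary region we use
\[
 n(\eta_1,\eta_2)=n(\eta_1,-\eta_1)+(\eta_1+\eta_2)\cdot\tilde n(\eta_1,\eta_2).
\]
The second term is tame, because $\xi_1+\xi_2=-\xi_0$. The first vanishes for $\xi_1=0$, and otherwise gives
\[
 \int_0^1r^{2s-3}v(r|\xi_1|)\,dr=M_v(s)\,|\xi_1|^{2-2s}-\int_1^\infty r^{2s-3}v(r|\xi_1|)\,dr .
\]
The last integral is holomorphic for $\Re s<1$, and bounded uniformly in $\xi_1$. This proves (ii). In these factorizations $\tilde n$ is an integral of $\nabla n$ along a segment, so it vanishes near the origin whenever $n$ does. \qed

\begin{thebibliography}{99}

\bibitem{APPS} M. Ang, M. Park, J. Pfeffer and S. Sheffield, \emph{Brownian loops and the central charge of a Liouville random surface}, arXiv:2005.11845.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

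\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{Cheeger} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18 (1983), 575--657.

\bibitem{Dubedat} J. Dub\'edat, \emph{SLE and Virasoro representations: localization}, arXiv:1312.1562.

\bibitem{FMPS} H. Falomir, M. A. Muschietti, P. A. G. Pisani and R. Seeley, \emph{Unusual poles of the $\zeta$-functions for some regular singular differential operators}, J. Phys. A 36 (2003), 9991--10010.

\bibitem{GKM} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, arXiv:0907.0023.

\bibitem{KLP} K. Kirsten, P. Loya and J. Park, \emph{Exotic expansions and pathological properties of $\zeta$-functions on conic manifolds}, arXiv:math/0511185.

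\bibitem{LW} G. Lawler and W. Werner, \emph{The Brownian loop soup}, Probab. Theory Related Fields 128 (2004), 565--588.

\bibitem{LR} Z. Lu and J. Rowlett, \emph{One can hear the corners of a drum}, Bull. London Math. Soc. 48 (2016), 85--93.

\bibitem{MS} H. P. McKean and I. M. Singer, \emph{Curvature and the eigenvalues of the Laplacian}, J. Differential Geom. 1 (1967), 43--69.

\bibitem{Mooers} E. A. Mooers, \emph{Heat kernel asymptotics on manifolds with conic singularities}, J. Anal. Math. 78 (1999), 1--36.

\bibitem{Morpurgo} C. Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. 114 (2002), 477--553.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Compact isospectral sets of surfaces}, J. Funct. Anal. 80 (1988), 212--234.

\bibitem{Ozawa} T. Ozawa, \emph{On critical cases of Sobolev's inequalities}, J. Funct. Anal. 127 (1995), 259--269.

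\bibitem{PPS} M. Park, J. Pfeffer and S. Sheffield, \emph{Brownian loops on non-smooth surfaces and the Polyakov--Alvarez formula}, arXiv:2302.02358.

\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), 288--307.

\bibitem{Smith} H. F. Smith, \emph{On the trace of Schr\"odinger heat kernels and regularity of potentials}, arXiv:1809.05614.

\bibitem{SZ} H. F. Smith and M. Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier 66 (2016), 455--475.

\bibitem{Sul} A. Suleymanova, \emph{On the spectral geometry of manifolds with conic singularities}, arXiv:1710.05355.

\bibitem{Troyanov} M. Troyanov, \emph{On the Alexandrov geometry of surfaces}, arXiv:2201.03354.

\bibitem{Widder} D. V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941, Chapter II.

\end{thebibliography}

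\end{document}
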